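# Exact Davenport Constants of Large Boxes and Balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Davenport constant of a finite set of integer vectors is the length of its longest irreducible zero-sum sequence. We prove that, in every dimension, the Davenport constant of the integer points in a sufficiently large dilate of a symmetric convex body equals the largest $\ell_1$-norm of a circuit. For all large radii, this confirms conjectures of Girard and Plagne on Euclidean balls and on the exact Davenport constants of the square and the three-dimensional cube. The proof rests on an inverse theorem: every nearly extremal irreducible sequence has index one. The same theorem proves the weak Hilbert basis conjecture of Henk, Kuhlmann, and Weismantel, for any number of rows, whenever the columns have sufficiently large lattice width. In particular, the Graver basis elements of such a matrix satisfy the sharp bound $\|g\|_\infty\le\Delta$, where $\Delta$ is the largest absolute maximal minor.

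## 1. Introduction

A nonempty zero-sum sequence in an abelian group is *irreducible* if no nonempty proper subsequence has sum zero. For a finite set $X\subseteq\mathbb Z^d$, the Davenport constant $\mathsf D(X)$ is the largest length of such a sequence with terms in $X$. Motivated by factorization theory, Baeth and Geroldinger [BG14] asked for the Davenport constants of boxes. In integer programming, irreducible sequences appear as Hilbert and Graver basis elements.

The simplest irreducible sequences come from *circuits*, the primitive integer relations with minimal support. Let $\gamma(X)$ be the largest $\ell_1$-norm of a circuit of $X$. If $X=-X$, then $\gamma(X)\le\mathsf D(X)$. We show that equality holds for all large boxes and balls.

**Earlier bounds.** The case $d=1$ is solved [Lam87, GP26a]. For the cube $Q_d(m)=[-m,m]^d\cap\mathbb Z^d$, Plagne and Tringali [PT15] determined the order of magnitude $m^d$ using the Steinitz lemma. Kuhlmann, Oertel, and Wengiel [KOW26] proved
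$$\mathsf D(Q_d(m))\le\big((2m+1)^{\lfloor d/2\rfloor}+(2m+1)^{\lceil d/2\rceil}\big)\,\gamma(Q_d(m)),$$
together with lower bounds in high dimensions. For the square, Girard and Plagne [GP25, GP26b] obtained
$$4m^2-q(m)\le\mathsf D(Q_2(m))\le\tfrac{5\pi}{2}m^2+O(m),$$
where $q(m)$ is the least prime not dividing $m$. They conjectured that the lower bound is exact, and proposed an exact value for $d=3$. They also conjectured that the Davenport constant of a Euclidean ball is attained with $d+1$ distinct terms [GP25, Conjecture 1].

**Exact Davenport constants.** For a convex body $K\subset\mathbb R^d$, let $\Delta(K)$ be $d!$ times the largest volume of a simplex in $K$.

**Theorem 1 (Davenport constants of convex bodies).** *Let $K\subset\mathbb R^d$ be an origin-symmetric convex body and put $X_m=mK\cap\mathbb Z^d$. For all sufficiently large $m$,*
$$\mathsf D(X_m)=\gamma(X_m),$$
*and this value lies between $(1-o(1))\Delta(K)m^d$ and $\Delta(K)m^d$. Moreover, every longest irreducible sequence over $X_m$ has the following properties.*

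1. *Every nonnegative circuit of its terms has length $\mathsf D(X_m)$.*
2. *Its terms affinely span $\mathbb R^d$, and any affinely independent terms $b_0,\dots,b_d$ span a simplex of volume $\mathsf D(X_m)/d!$.*
3. *For such $b_0,\dots,b_d$, every term equals $\sum_jy_jb_j$ with $y_j\in\{0,\pm1\}$ and $\sum_jy_j=1$.*

Thus the factor in the bound of [KOW26] can be replaced by one when $m$ is large in terms of $d$. The conjectures of Girard and Plagne follow for large radii.

**Corollary 2 (Balls, squares, and cubes).** *The following hold for all sufficiently large integers $m$.*

1. *If $K$ is a Euclidean ball, or if $K=[-1,1]^d$ and $d+1$ is a Hadamard order, then every longest irreducible sequence over $X_m$ has exactly $d+1$ distinct terms. For the unit ball, $\Delta(K)=((d+1)^{d+1}/d^d)^{1/2}$.*
2. *We have $\mathsf D(Q_2(m))=4m^2-q(m)$, and the longest sequence is unique up to the symmetries of the square.*
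3. *We have*
$$\mathsf D(Q_3(m))=\begin{cases}16m^3-16m^2+10m-2,& m\text{ odd},\\ 16m^3-16m^2+8m-1,& m\text{ even}.\end{cases}$$

**An inverse theorem.** Let $A\in\mathbb Z^{d\times n}$ have columns $a_1,\dots,a_n$. The multiplicity vectors $x\in\mathbb Z^n_{\ge0}$ of irreducible sequences of columns form the *Hilbert basis* of $A$. We say that $x$ has *index one* if, for some $\xi\in\mathbb R^d$, the fractional parts $\{\xi^\top a_j\}$ are positive on the support of $x$ and satisfy
$$\sum_j x_j\{\xi^\top a_j\}=1.$$
This extends the usual notion for cyclic groups. There, Savchev and Chen [SC07] and Yuan [Yua07] showed that every irreducible sequence of length at least $\lfloor N/2\rfloor+2$ in $\mathbb Z/N\mathbb Z$ has index one.

For $w\in\mathbb R^n$, let $\Delta(A,w)$ be the largest absolute $(d+1)\times(d+1)$ minor of $A$ with the row $w^\top$ appended. Define the *width*
$$\omega(A)=\min\{\|A^\top u\|_\infty: u\in\mathbb Z^d\setminus\{0\}\}.$$
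This is half the lattice width of $\operatorname{conv}\{\pm a_j\}$.

**Theorem 3 (Nearly extremal sequences have index one).** *For every $d\ge1$ there is $\varepsilon_d\in(0,1)$ with the following property. Let $A\in\mathbb Z^{d\times n}$ satisfy $\omega(A)\ge1/\varepsilon_d$, and let $w\in\mathbb R^n$. Then every Hilbert basis element $x$ with*
$$w^\top x>(1-\varepsilon_d)\,\Delta(A,w)$$
*has index one.*

**Hilbert and Graver bases.** In standard form, the weak Hilbert basis conjecture of Henk, Kuhlmann, and Weismantel [HKW22] asserts that $w^\top x\le\Delta(A,w)$ for every Hilbert basis element $x$ and every $w$. Sissokho [Sis21] proved it for one row, and [HKW22] settles the bimodular and simplicial cases. Kuhlmann and Xu [KX26] refuted a stronger version of the conjecture and record the weak one as open. For two rows, they proved its consequence $\|g\|_\infty\le\Delta(A)$ for Graver basis elements, where $\Delta(A)$ is the largest absolute $d\times d$ minor.

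**Corollary 4 (Sharp bounds for wide matrices).** *If $\omega(A)\ge1/\varepsilon_d$, then every Graver basis element $g$ of $A$ satisfies $|w^\top g|\le\Delta(A,w)$ for all $w\in\mathbb R^n$. In particular,*
$$\|g\|_\infty\le\Delta(A)\qquad\text{and}\qquad\|g\|_1\le(d+1)\Delta(A).$$

The $\ell_\infty$-bound is attained by every matrix with $d+1$ columns and coprime maximal minors. Section 4 constructs such matrices of arbitrarily large width.

**Method and scope.** We first show that almost all terms of a nearly extremal sequence take boundedly many values. This combines the Steinitz argument of [PT15] with the standard covering property of dissociated sets [TV06]. Factoring out the frequent values, in the spirit of Gomory's group relaxation [Gom69], allows an induction on the rank. The induction produces a character that approximates the weights $w$. The step from approximate to exact uses linear programming: after the character is added as a new row, the determinant bound forces an optimal basis to be unimodular.

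The proof uses compactness, so $\varepsilon_d$ and the thresholds for $m$ are not explicit. We do not settle the conjectures above for small radii or for matrices of small width. Nor do we treat fixed radius in growing dimension.

Section 2 collects the tools. Section 3 proves Theorem 3 and Corollary 4, and Section 4 treats boxes and balls. Two supporting proofs are given in the appendices.

## 2. Weighted Zero-Sum Sequences

The induction passes to quotients, so we allow torsion. Let $G$ be a finitely generated abelian group of rank $d\ge0$, and put $V=G\otimes\mathbb R$. In geometric statements, an element of $G$ stands for its image in $V$. We normalize determinant and volume on $V$ so that
$$|\det(b_1,\dots,b_d)|=[G:\langle b_1,\dots,b_d\rangle]$$
for independent $b_j\in G$. On $V\times\mathbb R$ we use the product determinant. For $d=0$, this means that $\operatorname{vol}V=|G|$ and $\det(t)=|G|\,t$.

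A sequence is a finite index set $S$ with terms $a_i\in G$ and real weights $w_i$. We put $\hat a_i=(a_i,w_i)$. For $T\subseteq S$, we write $\sigma(T)=\sum_{i\in T}a_i$ and $w(T)=\sum_{i\in T}w_i$. For $y\in\mathbb R^S$, we write $w(y)=\sum_iy_iw_i$, and we use the same notation for other real families.

A *character* is a homomorphism $G\to\mathbb R/\mathbb Z$. Congruences are modulo one, and $\|\cdot\|$ without a subscript is the distance to $\mathbb Z$. Constants $C,c>0$ depend only on $d$ unless stated otherwise.

**Instances.** For $0<\varepsilon\le1/2$, an *$\varepsilon$-instance* is a triple $(G,\hat K,S)$. Here $\hat K\subset V\times\mathbb R$ is a symmetric compact convex set with projection $K\subset V$, and the following hold.

- **(I1)** Any $d+1$ points of $\hat K$ have determinant at most one in absolute value.
- **(I2)** The set $\varepsilon K$ contains $d$ linearly independent elements of $G$.
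- **(I3)** The sequence $S$ is irreducible, all $\hat a_i$ lie in $\hat K$, and $w(S)\ge1-\varepsilon$.

We write $L=|S|$ and $\nu=\operatorname{vol}K$. A *shear* $(v,t)\mapsto(v,t-\ell(v))$, with $\ell$ linear, preserves these conditions and the weight of every zero-sum subset.

Let $W\supseteq K$ be a symmetric convex body. The parallelepiped $\Pi$ spanned by the elements in (I2) lies in $dW$. Counting in each coset of the subgroup they generate gives
$$|\{a\in G:a\in W\}|\le\operatorname{vol}(W+\Pi)\le C\operatorname{vol}W.\tag{1}$$
We also use the Steinitz lemma [GS80]: vectors in $W$ with sum zero can be ordered so that all partial sums lie in $dW$.

**Lemma 5 (Counting subset sums).** *Suppose that $S$ contains $M$ disjoint blocks, each having at least $N$ distinct subset sums, and that all these sums lie in $W\supseteq K$. Then $M(N-1)\le C\operatorname{vol}W$.*

*Proof.* Apply the Steinitz lemma to the block sums and the remaining terms. In each block choose $N-1$ proper subsets with distinct sums, and add to each of them everything that precedes the block. Two sets obtained from different blocks are strictly nested proper subsets of $S$, so their sums differ. This gives $M(N-1)$ distinct elements of $G$ in $(d+1)W$. Now apply (1). ∎

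**Lemma 6 (Scale of an instance).** *We have $c\nu\le L\le C\nu$. After a shear, $|t|\le C/L$ for all $(v,t)\in\hat K$. If $\varepsilon$ is sufficiently small, the terms of $S$ span $V$.*

*Proof.* The partial sums $s_1,\dots,s_L$ of a Steinitz ordering are distinct and lie in $dK$. Hence $L\le C\nu$.

Choose $d$ vectors in $K$ with largest determinant. Every point of $K$ has coordinates in $[-1,1]$ in this basis, so that determinant is at least $2^{-d}\nu$. Let $h>0$ be maximal with $(0,h)\in\hat K$. Applying (I1) to $(0,h)$ and lifts of the basis gives $h\le2^d/\nu$. A supporting hyperplane at $(0,h)$ provides a shear after which $|t|\le h$ on $\hat K$. Then $1/2\le w(S)\le2^dL/\nu$, which proves the first two claims.

If the terms do not span $V$, choose $b\in G\cap\varepsilon K$ outside their span. The elements $s_j+kb$ with $0\le k\le1/\varepsilon$ are distinct and lie in $(d+1)K$. Thus $L/\varepsilon\le C\nu$, which is impossible for small $\varepsilon$. ∎

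The next lemma turns fractional solutions into subsets.

**Lemma 7 (Integral optima).** *Let $\hat a_i=(a_i,w_i)$, $i\in I$, be points of $\hat K$ with $a_i\in G$. Let $\chi$ be a character, and choose reals $t_i\equiv\chi(a_i)$ such that the vectors $(a_i,t_i)$ span $V\times\mathbb R$. Let $z\in G$ and $s\equiv\chi(z)$, and suppose that the program*
$$F=\max\Big\{w(y):\ y\in[0,1]^I,\ \sum_iy_i(a_i,t_i)=(z,s)\text{ in }V\times\mathbb R\Big\}$$
*is feasible. Then there are a linear functional $\ell$ and a real $\kappa$ such that*
$$F=\ell(z)+\kappa s+\sum_i r_i^+,\qquad\text{where } r_i=w_i-\ell(a_i)-\kappa t_i.$$
*Some $d+1$ of the points $\hat a_i$ have absolute determinant at least $|\kappa|$, so $|\kappa|\le1$. If $\kappa>1/2$, then some $T\subseteq I$ satisfies $\sigma(T)=z$ in $G$, $t(T)=s$, and $w(T)=F$.*

*Proof.* Linear programming duality [Sch86] gives an optimal basis $B$ and a dual solution $(\ell,\kappa)$. They satisfy the formula for $F$, with $r_i=0$ on $B$, and the basic solution has $y_i\in\{0,1\}$ outside $B$.

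Consider the group $\tilde G=\{(a,t)\in G\times\mathbb R:t\equiv\chi(a)\}$ of rank $d+1$. The absolute determinant of $d+1$ independent elements of $\tilde G$ is the index of the subgroup they generate. Indeed, the two quantities are proportional, and they agree when one of the elements is $(0,1)$.

Let $D$ be this index for the elements $(a_i,t_i)$, $i\in B$. Since $w_i=\ell(a_i)+\kappa t_i$ on $B$,
$$|\kappa|D=|\det(\hat a_i)_{i\in B}|\le1.$$
If $\kappa>1/2$, then $D=1$, so these elements freely generate $\tilde G$. The basic solution is then integral, and its equation holds in $\tilde G$. ∎

For $(z,s)=(0,0)$, the formula for $F$ gives
$$w(y)\le F+\kappa\,t(y)\qquad\text{for all }y\in[0,1]^I\text{ with }\textstyle\sum_iy_ia_i=0.\tag{2}$$

## 3. Sequences of Index One

We consider a *series* of $\varepsilon$-instances of fixed rank $d$ with $\varepsilon\to0$. Limits, the notation $o(1)$, and the word "eventually" refer to this series. *Thinning* means passing to an infinite subseries.

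**Proposition 8 (Approximation by a character).** *After thinning, $w(S)\to1$, and there are characters $\chi$ with the following properties.*

*(a) We have $\sum_{i\in S}\|\chi(a_i)-w_i\|\to0$.*

*(b) For every fixed $\tau>0$, the following holds eventually. If $(a,t)\in\hat K$, $a\in G$, and $\|\chi(a)-t\|\ge\tau$, then some $T\subseteq S$ satisfies $\sigma(T)=-a$ and $0\le w(T)+t\le1$.*

The statement is invariant under shears. By (a), any $T$ with $\sigma(T)=-a$ satisfies $w(T)+t\equiv t-\chi(a)+o(1)$. Hence the value in (b) eventually lies in $[\tau/2,1-\tau/2]$. For the same reason, to prove (b) it suffices to obtain a value within $o(1)$ of $[0,1]$.

### 3.1 Absorption and Extension

The first lemma says that the frequent terms can complete any small partial solution of intermediate weight. For $H\subseteq S$, let $\langle H\rangle$ be the subgroup generated by its terms.

**Lemma 9 (Absorption).** *Suppose that $L\to\infty$ and that the instances are sheared as in Lemma 6. After thinning, there are numbers $\eta\to0$ and the following data.*

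- *A set $H\subseteq S$ with $|S\setminus H|+1\le\eta L$.*
- *An abelian group $\Gamma$ of positive rank, generated by elements $\tilde a_i$, $i\in H$, with a homomorphism $\Gamma\to G$ sending $\tilde a_i$ to $a_i$.*
- *A linear functional $\phi$ on $\Gamma\otimes\mathbb R$ with $\phi(\tilde a_i)\ge w_i$ for all $i\in H$. Equality holds on a set $B\subseteq H$ that indexes a basis of $\Gamma\otimes\mathbb R$.*

*The kernel of $\Gamma\to G$ is either zero or an infinite cyclic group $\mathbb Ze$ with $\phi(e)>0$. Put $P=\sum_{i\in H}\phi(\tilde a_i)$. If $z\in\Gamma$ has its image in $(|S\setminus H|+1)K$ and*
$$\eta\le\phi(z)/P\le1-\eta,$$
*then $z=\sum_{i\in T}\tilde a_i$ for a nonempty proper subset $T$ of $H$.*

The proof is in Appendix A. The second lemma extends the approximation in (a) to further terms, without any restriction on their number.

**Lemma 10 (Extension).** *Suppose that a series of instances and characters $\chi$ satisfies the conclusions of Proposition 8. Let $J$ index further points $\hat a_i\in\hat K$, with $a_i\in G$, $\sigma(J)=0$, and $w(J)\to0$. Suppose that, for some $\eta\to0$, no zero-sum subset of $S\cup J$ has weight in $[\eta,1-\eta]$. Then there are reals $t_i\equiv\chi(a_i)$, reals $\kappa\to1$, and linear functionals $\ell$ such that*
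$$\sum_{i\in S\cup J}|w_i-\ell(a_i)-\kappa t_i|\to0\qquad\text{and}\qquad\max_{(v,t)\in\hat K}|(1-\kappa)t-\ell(v)|\to0.$$

*Proof.* Let $t_i$ be a representative of $\chi(a_i)$ nearest to $w_i$. Then $\max_{j\in J}|t_j-w_j|\to0$, since otherwise (b) would give a zero-sum subset of forbidden weight. After enlarging $\eta$, we may assume that
$$\sum_{i\in S}|t_i-w_i|\le\eta,\qquad\max_{j\in J}|t_j-w_j|\le\eta,\qquad|w(S)-1|\le\eta.$$
The integer $t(S)$ therefore equals one. By Lemma 6, the vectors $(a_i,t_i)$, $i\in S$, span $V\times\mathbb R$.

*Adding one term at a time.* For $J'\subseteq J$, let $F(J')$ be the optimum in Lemma 7 for $I=S\cup J'$ and $(z,s)=(0,0)$. We claim that $F(J')\le\eta$. For $J'=\varnothing$, this follows from the first inequality above.

Suppose that the claim holds for $J'$, and let $(\ell,\kappa)$ be the dual solution. Applying (2) to $S$ gives $1-2\eta\le\kappa\le1$. Since $\sum_{i\in S}r_i=w(S)-\kappa\ge-\eta$, we also have $\sum_{i\in S}|r_i|\le3\eta$. The linear functional $\psi(v,t)=(1-\kappa)t-\ell(v)$ satisfies
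$$\psi(\hat a_i)=r_i+\kappa(t_i-w_i)\qquad(i\in S\cup J).\tag{3}$$
Thus $|\psi(\hat a_i)|\le4\eta$ for $i\in S$.

By Lemma 7 for $J'=\varnothing$, some $d+1$ of the points $\hat a_i$, $i\in S$, have absolute determinant at least $1/2$. By (I1) and Cramer's rule, every point of $\hat K$ has coordinates in $[-2,2]$ in this basis. Hence
$$|\psi|\le C\eta\quad\text{on }\hat K.\tag{4}$$

Now let $j\in J\setminus J'$. By (3) and (4), $r_j\le C\eta$, so weak duality gives $F(J'\cup\{j\})\le C\eta$. By (2), the new dual solution has $\kappa\ge w(S)-C\eta>1/2$. Lemma 7 shows that the new optimum is the weight of a zero-sum subset. It is below $1-\eta$, so by hypothesis it is below $\eta$. This proves the claim.

*The total of the representatives.* Applying (2) to $J$ shows that the integer $t(J)$ is nonnegative. Now replace the points and representatives indexed by $J$ with their negatives. A zero-sum subset $T\cup J'$ of the new family corresponds to the zero-sum subset $(S\setminus T)\cup J'$ of the old one, and their weights add up to $w(S)$. So the hypothesis holds for the new family with $2\eta$ in place of $\eta$. The same argument gives $t(J)\le0$. Therefore $t(J)=0$.

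For the dual solution of $F(J)$, we now have
$$\sum_{i\in S\cup J}r_i=w(S\cup J)-\kappa\to0\qquad\text{and}\qquad\sum_{i\in S\cup J}r_i^+\le\eta.$$
Together with (4), this proves the lemma. ∎

### 3.2 Proof of Proposition 8

We use induction on $d$. Shear the instances as in Lemma 6.

**Bounded length.** Suppose first that $L$ is constant after thinning. Then $\nu$ is bounded, so (I2) forces $d=0$. By (I1), $|t|\le1/|G|$ on $\hat K$. Since $L\le|G|$ and $w(S)\ge1-\varepsilon$, eventually $L=|G|$ and $w_i=1/L+o(1)$.

The partial sums of every ordering exhaust $G$. Swapping the first two terms changes only the first partial sum, so all terms are equal to one generator $g$. The character with $\chi(g)=1/L$ satisfies (a). For (b), take any $T$ with sum $-a$ if $a\ne0$. If $a=0$, take $T=\varnothing$ when $t\ge0$ and $T=S$ when $t<0$.

**Unbounded length.** We may now assume that $L\to\infty$ and apply Lemma 9. Put $R=S\setminus H$ and $G'=G/\langle H\rangle$, with quotient map $\pi$. After thinning, $G'$ has constant rank $d'$, and only one of the two cases below occurs. Lemma 6 gives
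$$\sum_{i\in S}|w_i|\le C,\qquad\sum_{i\in R}|w_i|=o(1),\qquad P\ge w(H)\ge1-o(1).\tag{5}$$

*Case 1: the kernel of $\Gamma\to G$ is $\mathbb Ze$.* Put $\kappa=\phi(e)$. By irreducibility, no multiple of $e$ is the sum of the $\tilde a_i$ over a nonempty proper subset of $H$. Lemma 9 therefore implies $\kappa\ge(1-\eta)P$.

Choose $b_1,\dots,b_{d'}\in G\cap K$ that are independent modulo $\langle H\rangle$, with lifts $\hat b_j\in\hat K$. Then
$$\big|\det\big((\hat a_i)_{i\in B},\hat b_1,\dots,\hat b_{d'}\big)\big|=\kappa\,[\Gamma:\langle\tilde a_i:i\in B\rangle]\,[G':\langle\pi b_1,\dots,\pi b_{d'}\rangle].\tag{6}$$
To see this, map $z\in\Gamma$ to the pair consisting of its image in $G$ and $\phi(z)$. This sends $\tilde a_i$ to $\hat a_i$ for $i\in B$. Both sides of (6) scale alike under a change of basis in $\Gamma\otimes\mathbb R$, and they agree for a basis containing $e$.

By (I1), we get $\kappa\le1$. With (5), this gives $\kappa\to1$, $P\to1$, and $w(S)\to1$. If $G'\ne0$, the last index in (6) can be made at least two. This is automatic for $d'=0$, and for $d'>0$ we choose the $b_j$ in $\varepsilon K$ and double one of them. That contradicts (I1), so $G'=0$.

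Hence $G=\Gamma/\mathbb Ze$, and $\phi/\kappa$ induces a character $\chi$ of $G$. Since
$$\sum_{i\in H}|\phi(\tilde a_i)-w_i|=P-w(H)=o(1),$$
the terms in $H$ contribute $o(1)$ to (a).

Fix $0<\tau<1/4$. Let $x\in G\cap(|R|+1)K$ satisfy $\|\chi(x)\|\ge\tau$. Lift $-x$ to $z\in\Gamma$ with $\tau\le\phi(z)/\kappa\le1-\tau$. By Lemma 9, eventually $-x=\sigma(T)$ for a nonempty proper $T\subset H$ with $w(T)=\phi(z)+o(1)$. This proves (b), because $|t|\le C/L\to0$ on $\hat K$.

By irreducibility, it also shows that $\|\chi(\sigma(T))\|<\tau$ for all $T\subseteq R$. Represent each $\chi(a_i)$, $i\in R$, in $(-\tau,\tau)$. Adding the positive representatives one at a time shows that their sum is below $\tau$, and likewise for the negative ones. Thus $R$ contributes less than $2\tau$ to (a). Since $\tau$ is arbitrary, (a) follows.

*Case 2: the map $\Gamma\to G$ is injective.* Then $\Gamma=\langle H\rangle$ and $d'<d$. Extend $\phi$ to a linear functional $\ell$ on $V$. Put
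$$w_i'=w_i-\ell(a_i),\qquad\hat K'=\{(\pi v,\,t-\ell(v)):(v,t)\in\hat K\}.$$
Condition (I2) passes to the quotient. So does (I1). Indeed, adjoining the points $\hat a_i$, $i\in B$, to lifts of $d'+1$ points of $\hat K'$ multiplies their absolute determinant by $[\langle H\rangle:\langle B\rangle]$.

Call $T\subseteq R$ a *loop* if $\pi\sigma(T)=0$. For a loop, the element $z=-\sigma(T)$ lies in $\Gamma$ and satisfies
$$\phi(z)=w'(T)-w(T)=w'(T)+o(1).$$
By Lemma 9 and irreducibility, there is $\eta'\to0$ such that no loop has $w'(T)/P\in[\eta',1-\eta']$.

The set $R$ is itself a loop, with $w'(R)=P+o(1)$. Partition it into minimal nonempty loops. If all of them had $w'/P<\eta'$, some union would fall into the forbidden interval. Hence one of them, say $S'$, satisfies $w'(S')\ge(1-\eta')P$.

The triples $(G',\hat K',S')$ form a series of $o(1)$-instances of smaller rank. After thinning, the induction hypothesis gives $w'(S')\to1$ and characters $\chi'$ of $G'$. Consequently,
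$$P\to1,\qquad w(S)\to1,\qquad\sum_{i\in H}|w_i'|=P-w(H)\to0.\tag{7}$$

Apply Lemma 10 to $S'$ and $J=R\setminus S'$. It gives representatives $t_i\equiv\chi'(\pi a_i)$, reals $\kappa\to1$, and linear functionals $\ell'$ on $G'\otimes\mathbb R$. Define
$$\chi(a)=\chi'(\pi a)+\frac{\ell(a)+\ell'(\pi a)}{\kappa}.$$
Then
$$\frac{w_i}{\kappa}-\chi(a_i)\equiv\begin{cases}\big(w_i'-\ell'(\pi a_i)-\kappa t_i\big)/\kappa,&i\in R,\\ w_i'/\kappa,&i\in H.\end{cases}$$
Lemma 10, (5), and (7) now give (a).

For (b), let $(a,t)\in\hat K$ and put $t'=t-\ell(a)$. The second conclusion of Lemma 10 gives $\ell'(\pi a)=(1-\kappa)t'+o(1)$. Therefore, uniformly on $\hat K$,
$$\chi(a)-t\equiv\chi'(\pi a)-t'+(\kappa^{-1}-1)t+o(1)\equiv\chi'(\pi a)-t'+o(1).$$
Suppose that $\|\chi(a)-t\|\ge\tau$. Property (b) in the quotient gives $T'\subseteq S'$ such that $z=-\sigma(T')-a$ lies in $\Gamma$ and
$$\tau/4\le w'(T')+t'\le1-\tau/4.$$
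We have $\phi(z)=w'(T')+t'+o(1)$, so Lemma 9 gives $T''\subset H$ with $\sigma(T'')=z$. The set $T=T'\cup T''$ has sum $-a$, and by (7),
$$w(T)+t=w'(T)+t'=w'(T')+t'+o(1).$$
This proves (b) and completes the induction. ∎

### 3.3 From Approximation to Index One

*Proof of Theorem 3.* Suppose that there are counterexamples with $\varepsilon_d$ replaced by numbers tending to zero. Since $w^\top x>0$, the vector $w$ is not in the row space of $A$. We may therefore scale $w$ so that $\Delta(A,w)=1$.

Put $\hat K=\operatorname{conv}\{\pm(a_j,w_j)\}$, and let $S$ contain $x_j$ copies of column $j$. Multilinearity gives (I1). By Mahler's transference theorem [Cas59, Chapter VIII], the last successive minimum of $K$ is at most $d!/\omega(A)$, which gives (I2). We thus have a series of $o(1)$-instances. After thinning, Proposition 8 gives characters $\chi$ and representatives $t_i\equiv\chi(a_i)$ with
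$$\sum_{i\in S}|t_i-w_i|\to0,\qquad t(S)=1,\qquad w(S)\to1.$$

We claim that eventually $t(h)>0$ for every nonzero $h\in\mathbb R^S_{\ge0}$ with $\sum_ih_ia_i=0$. Suppose otherwise. By adding a nonnegative multiple of the all-ones vector and scaling, we may assume that $t(h)=0$, that $h\in[0,1]^S$, and that $h_j=1$ for some $j$.

Apply Lemma 7 with $I=S\setminus\{j\}$ and $(z,s)=-(a_j,t_j)$. The vector $h$ shows that the program is feasible. Together with Lemma 6, it also shows that the vectors indexed by $I$ span $V\times\mathbb R$. Every feasible point, extended by $y_j=1$, has $t(y)=0$. Hence $F+w_j=o(1)$. The formula for $F$ gives
$$w(S)=w_j+\sum_{i\in I}r_i-\ell(a_j)+\kappa(1-t_j)\le F+w_j+\kappa.$$
Thus $\kappa>1/2$ eventually. Lemma 7 then yields a zero-sum subset that contains $j$ and has $t$-sum zero. It differs from $S$ because $t(S)=1$. This contradicts irreducibility and proves the claim.

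By Gordan's theorem [Sch86], applied to the vectors $(a_i,t_i)$ and $(0,1)$, there is a linear functional $\ell$ with $t_i+\ell(a_i)>0$ for all $i$. These numbers sum to one and represent the values of the character $\chi+\ell$. Every character of $\mathbb Z^d$ has the form $a\mapsto\xi^\top a$. Since $L\ge2$, the numbers are the fractional parts $\{\xi^\top a_i\}$. So $x$ has index one, a contradiction. ∎

If $x$ has index one, put $u(y)=\sum_jy_j\{\xi^\top a_j\}$. This functional is integral on integer relations. Write $x=\sum_k\alpha_kg_k$ with $\alpha_k>0$ and nonnegative circuits $g_k$. Each $u(g_k)$ is a positive integer, so
$$\sum_k\alpha_k\le\sum_k\alpha_ku(g_k)=u(x)=1.\tag{8}$$

*Proof of Corollary 4.* Changing the signs of columns and the corresponding entries of $w$ preserves $\omega(A)$ and $\Delta(A,w)$. We may therefore assume that $g$ is a Hilbert basis element and that $w^\top g\ge0$. If $w^\top g>\Delta(A,w)$, then $g$ has index one.

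Every circuit $g_k$ is the vector of signed maximal minors of $d+1$ columns of rank $d$, divided by their gcd. Laplace expansion gives $|w^\top g_k|\le\Delta(A,w)$. By (8), $w^\top g\le\Delta(A,w)$, a contradiction. The two norm bounds follow by taking $w$ to be a unit vector or a sign vector. ∎

## 4. Davenport Constants of Boxes and Balls

For a $d\times(d+1)$ matrix $Y$, let $\delta(Y)$ be the absolute determinant of $Y$ with a row of ones appended. This is $d!$ times the volume of the simplex spanned by its columns.

*Proof of Theorem 1.* We first construct long circuits, using the controllability criterion from linear systems theory.

Choose a rational matrix $Y$ with columns in the interior of $K$ and with $\delta(Y)$ as close to $\Delta(K)$ as desired. Write $Y=[M\mid b]/N$ with $M$, $b$, and $N>0$ integral. By a small perturbation, we may assume that
$$\rho=\det[b,Mb,\dots,M^{d-1}b]\ne0.$$
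Let $k$ be a multiple of $\rho$ with $kN=m+O(1)$. For large $m$, the matrix
$$Y_m=[kM+I\mid kb]=mY+O(1)$$
has its columns in $X_m$.

This matrix has rank $d$ modulo every prime $p$. That is clear if $p\mid k$. Otherwise, a nonzero row vector annihilating $Y_m$ modulo $p$ is a left eigenvector of $M$ orthogonal to $b$. It then annihilates every $M^jb$, contradicting $p\nmid\rho$. So the maximal minors of $Y_m$ are coprime, and its cofactor vector is a circuit of $\ell_1$-norm at least $\delta(Y_m)$. It follows that
$$\mathsf D(X_m)\ge\gamma(X_m)\ge(1-o(1))\Delta(K)m^d.\tag{9}$$

Let $A$ have the elements of $X_m$ as its columns, and let $w$ be the all-ones vector. Then $\omega(A)\to\infty$ and $\Delta(A,w)\le\Delta(K)m^d$. By (9) and Theorem 3, for large $m$ every longest irreducible sequence $x$ has index one. Write $\gamma=\gamma(X_m)$. By (8),
$$\gamma\le\|x\|_1=\sum_k\alpha_k\|g_k\|_1\le\gamma\sum_k\alpha_ku(g_k)=\gamma.$$
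Hence $\mathsf D(X_m)=\gamma$, and Corollary 4 gives $\gamma\le\Delta(K)m^d$.

Equality forces $\|g_k\|_1=\gamma$ and $u(g_k)=1$ for every $k$. Any nonnegative circuit supported on the terms of $x$ occurs in some such decomposition, since a small multiple of it can be subtracted first. This proves property 1.

These circuits span all real relations among the terms. Every integer relation $y$ among the terms therefore satisfies $\sum_jy_j=\gamma u(y)\in\gamma\mathbb Z$. Applying this to cofactor vectors shows that $\gamma$ divides $\delta(b_0,\dots,b_d)$ for any $d+1$ terms. By (9), this number is less than $2\gamma$, so it is $0$ or $\gamma$. The terms span $\mathbb R^d$ by Lemma 6, and their convex hull contains the origin. Hence they span affinely, and property 2 follows. Cramer's rule gives property 3. ∎

*Proof of Corollary 2.* For part 1, rescale so that $K$ lies in the unit ball and contains a regular simplex inscribed in that ball. Apply Hadamard's inequality to the columns $(d^{-1/2},p_j)$, where $p_0,\dots,p_d$ lie in the ball. It shows that the largest simplices are exactly the inscribed regular ones, and it gives the stated value of $\Delta(K)$ for the ball.

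By Theorem 1 and compactness, affinely independent terms $b_0,\dots,b_d$ of a longest sequence are, after normalization, within $o(1)$ of the vertices $p_j$ of such a simplex. If $y\in\{0,\pm1\}^{d+1}$ has coordinate sum one and is not a unit vector, then
$$\Big\|\sum_jy_jp_j\Big\|_2^2=\frac{(d+1)\|y\|_2^2-1}{d}>3.$$
So property 3 leaves no terms other than $b_0,\dots,b_d$.

For part 2, we use [GP26b, Theorem 1]. It states that, for $m\ge2$, the longest irreducible sequences over $Q_2(m)$ with three distinct terms have length $4m^2-q(m)$. Up to symmetry there is exactly one, and its terms are
$$b_0=(m,m),\qquad b_1=(-m,m-1),\qquad b_2=(m-q(m),-m).$$
Circuits with at most two distinct terms have length at most $2m$. Theorem 1 therefore gives $\mathsf D(Q_2(m))=4m^2-q(m)$.

By property 1, every longest sequence contains $b_0,b_1,b_2$ after a symmetry. The three points $b_i+b_j-b_k$ with distinct $i,j,k$ lie outside the square. By property 3 there are no other terms, which proves uniqueness.

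Part 3 is proved in Appendix B. ∎

## Appendix A. Proof of the Absorption Lemma

Choose coordinates on $V$ in which $K$ contains the standard cross-polytope and lies in $[-1,1]^d$. Let $b_1,b_2,\dots$ be the distinct terms of $S$, with multiplicities $m_1\ge m_2\ge\cdots$. Pad the list with zeros of multiplicity zero.

After thinning, $m_j/L\to\mu_j$ and $b_j\to p_j\in\mathbb R^d$ for every $j$. We may also assume that each finitely supported integer vector $y$ either satisfies $\sum_jy_jb_j=0$ in $G$ eventually, or fails to do so eventually. In the first case we call $y$ *persistent*.

**Most terms are frequent.** Fix $k$. As long as possible, remove from $S$ a block of $k$ terms with $2^k$ distinct subset sums. These sums lie in $kK$. By Lemmas 5 and 6, we remove at most $Ck^{d+1}2^{-k}L$ terms.

In the remainder, take a maximal subset whose subset sums are distinct. It has fewer than $k$ terms, and every remaining term is a combination of them with coefficients in $\{0,\pm1\}$. So the remainder takes at most $3^k$ values. Letting $k\to\infty$ gives $\sum_j\mu_j=1$.

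Let $E$ be the span of the $p_j$ with $\mu_j>0$. Put $s=\dim E$, and let $B_0$ index a basis of $E$ among these vectors. Fix a small $\delta>0$. Choose $N$ with $\mu_N>0$, $B_0\subseteq\{1,\dots,N\}$, and $\sum_{j\le N}\mu_j>1-\delta$. Let $H$ index all terms with values $b_1,\dots,b_N$. Eventually $|S\setminus H|+1\le\delta L$.

From now on, constants may depend on the limits $\mu_j$ and $p_j$, but not on $\delta$ or $N$. In particular, eventually
$$\|y\|_\infty\le C\Big\|\sum_{j\in B_0}y_jb_j\Big\|_K\quad(y\in\mathbb R^{B_0}),\qquad\|\sigma(H)\|_K\le\delta L.\tag{10}$$

**The group $\Gamma$.** Let $\Lambda\subseteq\mathbb Z^N$ be the lattice of persistent vectors, and put $\Gamma=\mathbb Z^N/\Lambda$, with standard generators $\tilde b_j$. Eventually $\tilde b_j\mapsto b_j$ defines a homomorphism to $G$. We set $\tilde a_i=\tilde b_j$ when $a_i=b_j$.

The $\tilde b_j$ have no nonzero nonnegative real relation. Otherwise $\Lambda$ would contain a nonzero nonnegative vector. Since $m_j\to\infty$ for $j\le N$, this vector would give a nonempty proper zero-sum subset of $S$.

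The rank of $\Gamma$ is at most $s+1$. Suppose instead that $s+2$ generators are independent. For fixed $k$, a block with $k$ copies of each eventually has $(k+1)^{s+2}$ distinct subset sums. These lie in
$$W=K+Ck(K\cap E),\qquad\text{where}\quad\operatorname{vol}W\le Ck^s\nu.$$
There are at least $\mu_NL/(2k)$ disjoint blocks of this kind. This contradicts Lemma 5 for large $k$.

Put $\tilde h=\sum_{j\le N}m_j\tilde b_j$. Suppose that $\tilde h=\sum_{j\in B_0}y_j\tilde b_j$ in $\Gamma\otimes\mathbb R$. Then (10) gives $|y_j|\le C\delta L<m_j$, which produces a positive relation. Hence $\tilde h$ and the $\tilde b_j$, $j\in B_0$, form a basis of $\Gamma\otimes\mathbb R$.

The kernel of $\Gamma\to G$ has rank at most one by (10). It eventually meets the finite torsion subgroup of $\Gamma$ trivially, by the definition of $\Lambda$. So it is zero or infinite cyclic.

**The functional $\phi$.** Consider the linear program
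$$\max\Big\{w(y):\ y\in\mathbb R^H_{\ge0},\ \sum_{i\in H}y_i\tilde a_i=\tilde h\Big\}.$$
It is feasible, and it is bounded because there is no nonnegative relation. An optimal basis $B$ and its dual solution $\phi$ satisfy $\phi(\tilde a_i)\ge w_i$, with equality on $B$. Moreover, $P=\phi(\tilde h)\ge w(H)\ge1/4$.

The nonnegative numbers $\phi(\tilde a_i)-w_i$ sum to at most $P$. We also have $|w_i|\le C/L$, and $m_j\ge cL$ for $j\in B_0$. Thus $|\phi(\tilde b_j)|\le CP/L$ for $j\in B_0$.

Write $z\in\Gamma$ as $\theta\tilde h+\sum_{j\in B_0}y_j\tilde b_j$ in $\Gamma\otimes\mathbb R$, and let $\bar z$ be its image in $G$. By (10),
$$\|y\|_\infty\le C\big(\|\bar z\|_K+|\theta|\delta L\big),\qquad\Big|\frac{\phi(z)}{P}-\theta\Big|\le C\Big(\frac{\|\bar z\|_K}{L}+|\theta|\delta\Big).\tag{11}$$
If $z$ generates an infinite cyclic kernel, then $\theta\ne0$, and (11) gives $\phi(z)\ne0$. We choose the generator $e$ with $\phi(e)>0$.

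**Absorption.** Suppose that $\|\bar z\|_K\le\delta L$ and $C_1\delta\le\phi(z)/P\le1-C_1\delta$, where $C_1$ is a large constant. By (11), we have $\|y\|_\infty\le C\delta L$ and
$$C_1\delta/2\le\theta\le1-C_1\delta/2.$$
Put $x_j=\theta m_j+y_j$ for $j\le N$, with $y_j=0$ outside $B_0$. For sufficiently large $C_1$, both $x_j$ and $m_j-x_j$ tend to infinity, uniformly in $z$.

The integer vectors representing $z$ form a coset of the fixed lattice $\Lambda$, and $x$ lies in the affine span of this coset. One of these vectors, say $x'$, is therefore within bounded distance of $x$. Eventually $0<x_j'<m_j$ for all $j\le N$. Thus $z$ is the sum over a nonempty proper subset of $H$.

For every fixed small $\delta$, the lemma now holds eventually with $\eta=C_1\delta$. Letting $\delta\to0$ sufficiently slowly completes the proof. ∎

## Appendix B. The Three-Dimensional Cube

The lower bounds in part 3 of Corollary 2 are the constructions of Girard and Plagne [GP26b]. We prove the matching upper bounds.

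By part 1 and Theorem 1, a longest sequence has four distinct terms $b_0,\dots,b_3$, and its length is $\delta(b_0,\dots,b_3)$. This length is the coordinate sum of the cofactor vector, so that vector is primitive. Hence the matrix of the terms has rank three modulo every prime.

After a symmetry, $b_i/m$ is within $o(1)$ of the vertex $v_i$, where $v_0=(1,1,1)$ and $v_i=2e_i-v_0$ for $i=1,2,3$. Write coordinate $c$ of $b_i$ as $v_{ci}(m-E_{ci})$, with integers $E_{ci}\ge0$. Put
$$e=\sum_{c,i}E_{ci}=o(m),\qquad N_{cc'}=\sum_iE_{ci}v_{ci}v_{c'i}.$$
Append a row of ones to each of the matrices $(b_i)$ and $(v_i)$, and multiply the first by the transpose of the second. This gives
$$\delta(b_0,\dots,b_3)=\tfrac14\det(4mI-N)=16m^3-4em^2+s_2m-\tfrac14\det N,\tag{12}$$
where $s_2$ is the sum of the principal $2\times2$ minors of $N$.

The entries of $N$ have absolute value at most $e$, so the known lower bounds force $e\le4$. Reducing modulo a prime divisor of $m$ shows that $E$ has three nonzero entries in distinct rows and columns.

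**The case $e=3$ is impossible.** After a symmetry, $b_0=mv_0$. For some permutation $c$ of $\{1,2,3\}$, we have
$$b_0+b_i=\begin{cases}(2m-1)e_i,&c(i)=i,\\ 2me_i+e_{c(i)},&c(i)\ne i.\end{cases}$$
Suppose that $c$ is the identity or the transposition of $i$ and $j$, with $i\ne j$ arbitrary in the first case. Then $e_i-e_j$ annihilates all four terms modulo $2m-1$. If $c$ is a three-cycle, the vector with entries $1,-2m,4m^2$ along the cycle annihilates them modulo $4m^2-2m+1$. Both cases contradict the rank condition.

**The case $e=4$.** We may assume that the rows of $E$ have sums $2,1,1$. Put
$$\alpha=N_{12}N_{21},\qquad\beta=N_{13}N_{31},\qquad\tau=N_{23}N_{32}.$$
Then $\alpha,\beta\in\{0,\pm2\}$ and $\tau\in\{\pm1\}$. Moreover,
$$s_2=5-\alpha-\beta-\tau,\qquad\det N=2-\alpha-\beta-2\tau+N_{12}N_{23}N_{31}+N_{13}N_{21}N_{32}.$$
The last two summands have absolute values $|\alpha|$ and $|\beta|$, and their product is $\alpha\beta\tau$.

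Thus $s_2\le10$. Equality requires $\alpha=\beta=-2$ and $\tau=-1$. The last two summands then cancel, so $\det N=8$. By (12), for large $m$ the length is at most $16m^3-16m^2+10m-2$.

If $m$ is even, the rank condition modulo two forces the first row of $E$ to have two entries equal to one. The corresponding vertices differ in their second or third coordinate. Since $v_{1i}v_{2i}v_{3i}=1$, this gives $N_{12}N_{13}=0$. Hence $s_2\le8$, and equality implies $\det N\ge4$. By (12), for large $m$ the length is at most $16m^3-16m^2+8m-1$. ∎
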